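\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\newcommand{\tx}{\tilde\xi}
\newcommand{\Rea}{\operatorname{Re}}

\title{Half-plane Brownian intersection exponents\\ without Loewner evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lawler, Schramm and Werner that $p$
independent planar Brownian motions remain disjoint and stay in a half-plane
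up to time $t$ with probability
$$
t^{-p(2p+1)/6+o(1)} .
$$
The proof uses neither SLE nor the Loewner equation nor It\^o's formula.
Its main step is a deterministic mean value property of Cardy's function.
This property shows that the average of Cardy's function over the complement
of a Poisson cloud of Brownian excursions solves an ordinary differential
equation, and the exponents are read off from its indicial equation.
\end{abstract}

\section{Introduction}

In 1988, Duplantier and Kwon \cite{DK} used conformal field theory to predict
how fast non-intersection probabilities of planar Brownian paths decay.
Lawler, Schramm and Werner \cite{LSW1} confirmed the prediction for the upper
half-plane $\HH$ by proving the following result.

\begin{theorem}\label{main}
Let $p\ge2$, and let $B^1,\dots,B^p$ be independent planar Brownian motions
with distinct starting points in $\HH$. As $t\to\infty$,
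$$
\PP\bigl[\,B^1[0,t],\dots,B^p[0,t]\hbox{ are pairwise disjoint subsets of }
\HH\,\bigr]=t^{-p(2p+1)/6+o(1)} .
$$
\end{theorem}

Their proof shows that Schramm's process $SLE_6$ \cite{S} is local and
computes its exponents by stochastic calculus. It then transfers the result
to Brownian motion with the cascade relations and the universality argument
of Lawler and Werner \cite{LW1,LW2}. The locality computation has since been
much shortened; see \cite{La}. A second route was opened by the theory of
conformal restriction \cite{LSWr}: the boundary of a restriction sample is
identified with an $SLE(8/3,\rho)$ curve, and the exponents come from
Girsanov's theorem for Bessel processes \cite{W1}. See \cite{Wu} for a survey.
Every proof that we know of constructs a random Loewner chain and establishes
its locality or restriction property.

The purpose of this paper is to prove Theorem~\ref{main} without such a
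process. Its role is played by a Poisson cloud of Brownian excursions, for
which locality is immediate. The apparent drawback of a cloud is that it has
no domain Markov property from which to compute exponents. We get around this
by perturbing the domain at a single corner, away from the cloud. To second
order, a conformal map near that corner is a M\"obius transformation. The
effect of the perturbation can therefore be computed in the half-plane, where
it is a short Taylor expansion.

\medbreak

In Section~\ref{s.loc} we associate operators to clouds and to single Brownian
crossings, and check that they commute. Section~\ref{s.exp} contains the mean
value property and the computation of the cloud exponents.
Theorem~\ref{main} is deduced in Section~\ref{s.brown}. Beyond textbook
properties of Brownian motion and its excursions, these sections use only the
area theorem for univalent functions and the Frobenius method for differential
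equations. The short Section~\ref{s.packets} recovers the more general formula
of \cite{LSW1} for packets of paths.

\medbreak

Several of the ideas are borrowed. The commutation argument is a form of the
universality argument of \cite{LW1,LW2,LSW1}. Poisson clouds of excursions and
formula (\ref{avoid}) appear in \cite{W2}. Friedrich and Werner \cite{FW}
obtained differential identities for restriction measures by removing a small
hull. The function $\psi$ below is Cardy's \cite{Ca}, and (\ref{ode}) is a
close relative of the equation behind the generalized Cardy formula of
\cite{LSW1}. The comparison in Section~\ref{s.det} is modelled on one in
\cite{LSW1}, and Lemma~\ref{transfer} uses the standard device of discarding
badly separated configurations, as in \cite{LSWs}. What we believe to be new
is Lemma~\ref{mean}, a deterministic one-step substitute for the locality of
$SLE_6$, and its use in Proposition~\ref{average}.

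\section{Clouds of excursions and their locality property}\label{s.loc}

\subsection{The excursion measure and some basic properties}

The Brownian excursion measure $\mu_D$ of a simply connected domain $D$ is an
infinite measure on oriented paths in $D$, modulo time-change, that begin and
end on the boundary. Boundary points are understood as prime ends. In the
half-plane,
$\mu_\HH=\lim_{\eps\to0}(\pi/\eps)\int_\R\PP^{x+i\eps}\,dx$, where $\PP^z$ is
the law of Brownian motion started at $z$ and killed on $\R$. We use the
following standard facts; see \cite{LW2} and \cite[Chapter 5]{La}.

\begin{itemize}
\item[(E1)] The measures $\mu_D$ are invariant under conformal and
anti-conformal maps. Under $\mu_\HH$, the two endpoints have density
$(x-y)^{-2}\,dx\,dy$.
\item[(E2)] Let $D'\subset D$ be simply connected domains that agree near an
open boundary arc $I$. The excursions of $D$ that start on $I$, stopped when
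they leave $D'$, are distributed as the excursions of $D'$ that start on $I$.
\item[(E3)] In a rectangle, the excursions of diameter larger than
$\delta>0$ have finite mass. After a stopping time at which it is inside the
domain, an excursion continues as a killed Brownian motion.
\end{itemize}

\subsection{Quadrilaterals and clouds}

A {\bf quadrilateral} $Q$ is a simply connected domain whose boundary is
divided into four arcs. In counterclockwise order, these are its top, left
side, bottom and right side. There is a unique $s=s(Q)\in(0,1)$, the
{\bf modulus} of $Q$, such that $Q$ is conformally equivalent to
$$
Q_s:=\bigl(\HH;\ (-\infty,0),\ (0,s),\ (s,1),\ (1,\infty)\bigr).
$$
Integrating the density in (E1) gives
\begin{equation}\label{mass}
\begin{gathered}
\mu_Q[\hbox{top to bottom}]=-\log s,\\
\mu_Q[\hbox{left to right}]=\mu_Q[\hbox{right to left}]=-\log(1-s).
\end{gathered}
\end{equation}
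By (E2) and (\ref{mass}), the modulus is {\bf monotone}: it decreases when the
top or bottom is pushed into $Q$, and it increases when the left or right side
is. More precisely, if $Q'\subset Q$ and the left and right sides of $Q'$ are
subarcs of those of $Q$, then $s(Q')\le s(Q)$. If the same holds instead for
the top and bottom, then $s(Q')\ge s(Q)$.

Picture $Q$ as a rectangle, with closed top $\partial^+$ and closed bottom
$\partial^-$. A {\bf barrier} is a compact connected subset of $\overline Q$
that meets the closed left and right sides. Of two disjoint barriers $A$ and
$A'$, one lies above the other. The region between them is a quadrilateral
whose left and right sides are segments of those of $Q$, and whose top and
bottom lie in the two barriers. We write $s(A,A')$ for its modulus, and put
$s(A,A')=0$ if $A$ meets $A'$. All functions $f$ of the modulus are nonnegative
and satisfy $f(0)=0$. In particular, $\one=s^0$ denotes the indicator of
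$\{s>0\}$.

Two kinds of barriers will be used. A {\bf crossing} is an excursion from the
left side to the right side. For $\lambda\ge0$, take a Poisson process of
excursions with intensity $\lambda\mu_Q$. The union $K$ of $\partial^+$ and of
those excursions that start on the top is called a {\bf $\lambda$-cloud} from
the top. It is compact by (E3). When $s(Q)=s$, define
$$
\K_\lambda f(s):=\EE\bigl[f(s(K,\partial^-))\bigr],\qquad
\B f(s):=\int_{\rm crossings}f(s(\omega,\partial^-))\,\mu_Q(d\omega).
$$
Since a rectangle is symmetric, top and bottom may be exchanged in these
definitions. By (\ref{mass}),
\begin{equation}\label{ones}
\K_\lambda\one=s^\lambda,\qquad \B\one=-\log(1-s).
\end{equation}

We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants
for all small $s>0$. The operators $\K_\lambda$ and $\B$ preserve this
relation. Indeed, they are positive, and by monotonicity their value at $s$
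depends only on the restriction of $f$ to $[0,s]$.

\subsection{Locality and commutation}

\begin{lemma}[Locality]\label{local}
Let $A$ be a fixed barrier, let $s':=s(\partial^+,A)$, and let $K$ be a
$\lambda$-cloud from the top. Then
$$
\EE\bigl[f(s(K,A))\bigr]=\K_\lambda f(s'),\qquad
\int_{{\rm crossings\ above}\ A}f(s(\omega,A))\,\mu_Q(d\omega)=\B f(s').
$$
The same holds with top and bottom exchanged.
\end{lemma}

\begin{proof}
If $A$ meets $\partial^+$, everything vanishes. Otherwise, let $Q'$ be the
quadrilateral between $\partial^+$ and $A$, and stop the excursions of $K$ when
they leave $Q'$. By (E2), this gives a $\lambda$-cloud in $Q'$. An excursion
meets $A$ exactly when its stopped version ends on the bottom of $Q'$, and the
other excursions are unchanged. This proves the first identity. The second
holds because, by (E2), the crossings of $Q$ above $A$ are the crossings of
$Q'$.
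\end{proof}

\begin{corollary}[Commutation]\label{commute}
For all $\alpha,\lambda\ge0$, we have $\K_\alpha\K_\lambda=\K_\lambda\K_\alpha$
and $\B\K_\lambda=\K_\lambda\B$. Moreover, the $\mu_Q^{\otimes p}$-mass of the
$p$-tuples of pairwise disjoint crossings is $p!\,\B^p\one(s(Q))$.
\end{corollary}

\begin{proof}
Let $K$ be a $\lambda$-cloud from the top and $A$ an independent
$\alpha$-cloud from the bottom. By Lemma~\ref{local}, the expectation of
$f(s(K,A))$ equals $\K_\alpha\K_\lambda f$ if we first condition on $A$. It
equals $\K_\lambda\K_\alpha f$ if we first condition on $K$. Taking a crossing
for $A$ gives the second relation in the same way. For the last claim, order
the crossings from bottom to top and integrate them out one at a time.
\end{proof}

\section{Exponents for the clouds}\label{s.exp}

\subsection{Statement}

For $\lambda\ge0$, put
$$
\sigma(\lambda):=\frac{1+\sqrt{1+24\lambda}}6,\qquad
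u(\lambda):=\lambda+\sigma(\lambda).
$$

\begin{theorem}\label{cloud}
For every $\lambda\ge0$, we have $\K_\lambda(s^{1/3})\asymp s^{u(\lambda)}$.
\end{theorem}

The case $\lambda=0$ is trivial, so we assume that $\lambda>0$ in this section.
In place of $s^{1/3}$ we use Cardy's function
$$
\psi(s):=\int_0^s\bigl(x(1-x)\bigr)^{-2/3}dx\asymp s^{1/3},
$$
and we abbreviate $\psi(s(Q))$ to $\psi(Q)$. Note that $\A\psi=0$, where
$$
\A f:=f''+\frac{2(1-2s)}{3s(1-s)}\,f' .
$$

\subsection{A mean value property of Cardy's function}

Let $H_\eps\subset\overline\HH$ be the closed half-ellipse centered at $0$ with
horizontal semi-axis $\eps/3$ and vertical semi-axis $2\eps/3$. The function
$$
\phi_\eps(z):=2\sqrt{z^2+\eps^2/3}-z=z+\frac{\eps^2}{3z}+O(\eps^4|z|^{-3})
$$
maps $\HH\setminus H_\eps$ conformally onto $\HH$ and sends $\pm\eps/3$ to
$\pm\eps$. To see this, write $z=\eps(\zeta/2-1/(6\zeta))$ with $\zeta\in\HH$
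and $|\zeta|>1$. Then $\phi_\eps(z)=\eps(\zeta+1/\zeta)/2$.

Let $Q\subset\HH$ be a quadrilateral whose bottom left corner is a real point
$w$. We say that $Q$ has {\bf clearance} $d$ if it contains
$\{z\in\HH:|z-w|<d\}$, its left side contains $(w-d,w)$, and its bottom
contains $(w,w+d)$. Whenever the half-ellipse $w+H_{|t|}$ fits into $Q$, let
$Q^t$ be obtained by removing it and moving the corner to $w+t/3$. Thus the
elliptic arc is added to the left side if $t>0$, and to the bottom if $t<0$.

\begin{lemma}[Mean value property]\label{mean}
There is an absolute constant $C_0\ge1$ such that, if $Q$ has clearance
$d\ge C_0\eps$ and $s(Q)\le1/2$, then
$$
\left|\frac{\psi(Q^\eps)+\psi(Q^{-\eps})}2-\psi(Q)\right|
\le C_0\,(\eps/d)^3\,s(Q)^{1/3}.
$$
\end{lemma}

\begin{proof}
We may assume that $w=0$ and $d=1$. Write $s=s(Q)$. All implicit constants in
this proof are absolute.

\smallskip\noindent{\it Step 1: the half-plane.}
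Consider the quadrilateral $\HH$ with bottom left corner $0$ and other corners
$1/a_1,1/a_2,1/a_3$, where $2\ge a_1>a_2>a_3\ge-2$. Its modulus is
$s=(a_1-a_2)/(a_1-a_3)$. Let $s_t$ be the modulus after the perturbation with
parameter $t$. The map $\phi_{|t|}-t$ takes the perturbed quadrilateral back to
$\HH$ with its corner at $0$, and replaces each $a_j$ by $F_t(a_j)$, where
$$
F_t(a):=\frac a{2\sqrt{1+t^2a^2/3}-1-ta}=a+ta^2+\frac23t^2a^3+\cdots .
$$
This series converges for $|ta|$ small. Hence, uniformly in $a,b\in[-2,2]$,
\begin{equation}\label{quot}
\begin{aligned}
\log\frac{F_t(a)-F_t(b)}{a-b}
&=t(a+b)+t^2\Bigl(\frac{2(a^2+ab+b^2)}3-\frac{(a+b)^2}2\Bigr)+O(|t|^3)\\
&=t(a+b)+\frac{t^2}6(a-b)^2+O(|t|^3).
\end{aligned}
\end{equation}
Put $\ell:=a_1-a_3$, so that $a_1-a_2=\ell s$ and $a_2-a_3=\ell(1-s)$.
Subtracting (\ref{quot}) for $(a_1,a_3)$ from (\ref{quot}) for $(a_1,a_2)$
gives
$$
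\log(s_t/s)=t\ell(1-s)-t^2\ell^2(1-s^2)/6+O(|t|^3).
$$
In terms of $h:=t\ell s(1-s)$, this reads
$$
s_t=s+h+\frac{1-2s}{3s(1-s)}\,h^2+O(s|t|^3).
$$
By Taylor's formula, for smooth $f$ and small $t$,
\begin{equation}\label{taylor}
f(s_t)=f(s)+hf'(s)+\frac{h^2}2\A f(s)+O(M|t|^3),
\end{equation}
where $M$ bounds $s^k|f^{(k)}|$ on $[s/2,3s/2]$ for $k=1,2,3$. For $f=\psi$, the
quadratic term vanishes and $M=O(s^{1/3})$. Therefore
\begin{equation}\label{linear}
\psi(s_t)=\psi(s)+\beta t+O(s^{1/3}|t|^3),
\end{equation}
where $\beta=O(s^{1/3})$ does not depend on $t$.

\smallskip\noindent{\it Step 2: the general case.}
Choose the conformal map $g:Q\to\HH$ with $g(0)=0$, $g'(0)=1$ and $g''(0)=0$.
This is possible because the M\"obius maps $cz/(1-c'z)$, with $c>0$ and
$c'\in\R$, preserve $\HH$. By reflection, $g$ extends to an injective
meromorphic function in the unit disk, and
$$
1/g(z)=1/z+b_1z+b_2z^2+\cdots .
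$$
For such a function, the area theorem gives $|b_n|\le1$, and every value
omitted by $1/g$ has modulus at most $2$ (see \cite[Chapter 2]{Du}).

The second fact shows that $g(Q)$ is a quadrilateral as in Step 1. The first
gives $g(z)=z+O(|z|^3)$ for $|z|\le1/2$, and hence
$$
H_{\eps'}\subset g(H_\eps)\subset H_{\eps''}\qquad
\hbox{with }\eps',\eps''=\eps+O(\eps^3).
$$
By monotonicity, $s(Q^{\pm\eps})$ lies between $s_{\pm\eps'}$ and
$s_{\pm\eps''}$. Since $\psi$ is increasing, (\ref{linear}) yields
$\psi(Q^{\pm\eps})=\psi(s)\pm\beta\eps+O(s^{1/3}\eps^3)$. Averaging over the
two signs completes the proof.
\end{proof}

\noindent{\bf Remark.}
The ellipse is chosen so that the quadratic term in (\ref{quot}) depends only
on $a-b$. In the language of \cite{LSW1}, the corner moves by $\pm\eps$ in
Loewner time $\eps^2/6$, which is the scaling of $SLE_6$. One may also think
of the half-ellipse as a single percolation site at the corner, which joins
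one adjacent side or the other according to a fair coin.

\subsection{Averaging Cardy's function over a cloud}

Let $\Gamma$ be the union of $\partial^+$ and of those excursions of a
$\lambda$-cloud from the top that also end on the top. We call $\Gamma$ the
{\bf returning cloud}. Let $D$ be the quadrilateral between $\Gamma$ and
$\partial^-$, and define
$$
\Psi(s):=\EE[\psi(D)].
$$

\begin{prop}\label{average}
$\Psi(s)\asymp s^{\sigma(\lambda)}$.
\end{prop}

\begin{proof}
We work in $Q_s$, where $\Gamma$ does not depend on $s$. If $g:D\to\HH$ is
conformal and maps $(0,\infty)$ onto itself, then $s(D)=g(s)/g(1)$. Also,
$0<s(D)\le s$. So $\Psi$ is positive and continuous on $(0,1)$, and it tends to
$0$ at $0$.

In Steps 1 and 2, we fix $s\in(0,1/2)$ and allow constants to depend on $s$ and
$\lambda$. Let $d\in(0,s]$ be the distance from $s$ to $\Gamma$. Then $D$ has
clearance $d$ at its corner $s$.

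\smallskip\noindent{\it Step 1: the cloud near the corner.}
Let $S$ be a half-disk or half-ellipse centered at $s$, with $0\notin S$. Let
$\phi:\HH\setminus S\to\HH$ be conformal, with $\phi(z)=z+O(1/z)$ at infinity.
By (E1) and (E2), the excursions from the top to the top that meet $S$ have
mass
$$
\int_{-\infty}^0\int_{-\infty}^0
\Bigl(\frac1{(x-y)^2}-\frac{\phi'(x)\phi'(y)}{(\phi(x)-\phi(y))^2}\Bigr)dx\,dy
=-\log\phi'(0),
$$
since the integrand is
$\partial_x\partial_y\log\frac{x-y}{\phi(x)-\phi(y)}$. Hence
\begin{equation}\label{avoid}
\PP[\Gamma\cap S=\emptyset]=\phi'(0)^\lambda .
\end{equation}

Let $S$ be the half-disk of radius $r\le s/2$, so that
$\phi(z)=z+r^2/(z-s)$. Then (\ref{avoid}) gives
\begin{equation}\label{near}
\PP[d\le r]\le Cr^2 .
\end{equation}
The map $\phi$ sends the semicircle onto $[s-2r,s+2r]$, so the excursions of
$\HH$ from $(1,\infty)$ that meet $S$ have mass $O(r)$. If $d\le r$, then
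$\Gamma\cup S$ separates $(1,\infty)$ from $(0,s-r)$. In that case, every
excursion of $D$ from the right side to the left side meets $S$. The same is
true in $D^{\pm\eps}$ if $\eps\le r$ and $\Gamma$ misses $s+H_\eps$. By
(\ref{mass}) and (E2),
\begin{equation}\label{small}
s(D)\le Cr\quad\hbox{and}\quad s(D^{\pm\eps})\le Cr
\qquad\hbox{on }\{d\le r\},
\end{equation}
the second bound holding under the conditions just stated. After increasing
$C$, (\ref{near}) and (\ref{small}) hold for all $r>0$.

\smallskip\noindent{\it Step 2: a mean value property for $\Psi$.}
Let $G_\eps$ be the event that $\Gamma$ misses $s+H_\eps$. By (\ref{avoid}),
$$
p_\eps:=\PP[G_\eps]=\phi_\eps'(-s)^\lambda
=1-\frac{\lambda\eps^2}{3s^2}+O(\eps^4).
$$
Let $s_t$ be the modulus of $Q_s^t$, and put
$$
T_\eps f(s):=p_\eps\,\frac{f(s_\eps)+f(s_{-\eps})}2 .
$$
Conditionally on $G_\eps$, the set $\Gamma$ is the returning cloud of
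$Q_s^{\pm\eps}$, by (E2), and the region below it is $D^{\pm\eps}$. Thus
$$
T_\eps\Psi(s)=\EE\Bigl[1_{G_\eps}\,\frac{\psi(D^\eps)+\psi(D^{-\eps})}2\Bigr].
$$
We compare this with $\Psi(s)=\EE[\psi(D)]$. On $\{d>C_0\eps\}$ the event
$G_\eps$ holds, and we use Lemma~\ref{mean} together with $s(D)\le Cd$. On
$\{d\le C_0\eps\}$ we use (\ref{small}). This gives
$$
|T_\eps\Psi(s)-\Psi(s)|\le C\eps^3\,\EE\bigl[d^{-8/3};\,d>C_0\eps\bigr]
+C\eps^{1/3}\,\PP[d\le C_0\eps].
$$
Splitting the range of $d$ dyadically and using (\ref{near}), we see that the
expectation is $O(\eps^{-2/3})$. Consequently,
\begin{equation}\label{mvPsi}
T_\eps\Psi(s)=\Psi(s)+O(\eps^{7/3}).
\end{equation}

\smallskip\noindent{\it Step 3: the maximum principle.}
For $Q_s$ with its corner translated to $0$, we have
$(a_1,a_2,a_3)=(1/(1-s),0,-1/s)$, so that $h=t$ in (\ref{taylor}). (The bound
$|a_j|\le2$ only served to make the constants absolute.) Therefore
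$T_\eps f(s)=f(s)+O(\eps^3)$ for every solution $f$ of
\begin{equation}\label{ode}
\A f=\frac{2\lambda}{3s^2}\,f .
\end{equation}
The origin is a regular singular point of (\ref{ode}), with indicial equation
$3\sigma^2-\sigma=2\lambda$. The larger root is $\sigma(\lambda)$, so there is a
solution $f(s)=s^{\sigma(\lambda)}(1+O(s))$.

Choose $s_0<1/2$ such that $f>0$ on $(0,s_0]$, and choose $c>0$ such that
$\Delta:=\Psi-cf$ vanishes at $s_0$. Then $\Delta$ is continuous on $[0,s_0]$
and vanishes at both ends. Suppose that $|\Delta|$ attains a positive maximum
at $s\in(0,s_0)$. By (\ref{mvPsi}), as $\eps\to0$,
$$
|\Delta(s)|=|T_\eps\Delta(s)|+o(\eps^2)\le p_\eps|\Delta(s)|+o(\eps^2).
$$
This is impossible, because $1-p_\eps\sim\lambda\eps^2/(3s^2)$. Hence
$\Psi=cf$ on $(0,s_0]$.
\end{proof}

\subsection{Determination of the cloud exponents}\label{s.det}

\begin{proof}[Proof of Theorem~\ref{cloud}]
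We work in $Q_s$ and build all clouds from one Poisson process of intensity
$\lambda\mu_\HH$. The cloud $K$ contains the returning cloud $\Gamma$. The
event that $K$ misses the bottom has probability $s^\lambda$ and is independent
of $\Gamma$. By monotonicity,
$$
\K_\lambda\psi(s)\le s^\lambda\,\Psi(s).
$$

For the other direction, consider the quadrilateral $\HH$ with left side
$(s/2,s)$, bottom $(s,1)$ and right side $(1,2)$. Its modulus is $s/(2-s)^2$.
Let $\tilde\Gamma$ be its returning cloud. The event that no excursion goes
from $(-\infty,0)$ to $[s/2,2]$ has probability $(s/4)^\lambda$ and is
independent of $\tilde\Gamma$. On this event, $K\subset\tilde\Gamma$. By
monotonicity again,
$$
\K_\lambda\psi(s)\ge(s/4)^\lambda\,\Psi\bigl(s/(2-s)^2\bigr).
$$
Since $\psi\asymp s^{1/3}$, the theorem follows from
Proposition~\ref{average}.
\end{proof}

\section{The Brownian half-plane exponents}\label{s.brown}

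\subsection{Disjoint crossings}

Write $u^n$ for the $n$-th iterate of $u$. A direct computation shows that
\begin{equation}\label{shift}
\sqrt{1+24u(\lambda)}=\sqrt{1+24\lambda}+2,\qquad\hbox{and so}\qquad
v_n:=u^n(0)=\frac{n(n+1)}6 .
\end{equation}

\begin{theorem}\label{cross}
For every $\lambda\ge0$, we have $\B(s^\lambda)\asymp s^{u^2(\lambda)}$. In
particular, $\B^p\one\asymp s^{p(2p+1)/3}$.
\end{theorem}

\begin{proof}
Let $\K:=\K_{1/3}$. By (\ref{ones}), Corollary~\ref{commute} and
Theorem~\ref{cloud},
\begin{equation}\label{third}
\K(s^\lambda)=\K\K_\lambda\one=\K_\lambda\K\one=\K_\lambda(s^{1/3})
\asymp s^{u(\lambda)} .
\end{equation}
Since $v_2=1$, this gives $\K^2\one\asymp s\asymp\B\one$. Therefore
$$
\B(s^\lambda)=\K_\lambda\B\one\asymp\K_\lambda\K^2\one=\K^2(s^\lambda)
\asymp s^{u^2(\lambda)} .
$$
By induction, $\B^p\one\asymp s^{v_{2p}}$.
\end{proof}

\subsection{From crossings to Brownian motions}

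Put $\xi:=p(2p+1)/3$. Let $\Sigma:=\R\times(0,\pi)$, and let $\mu_L$ be the
excursion measure of the rectangle $R_L:=(0,L)\times(0,\pi)$ restricted to
crossings. By separation of variables, its mass is
$\sum_{n\ {\rm odd}}8/(n\sinh nL)$. So $s(R_L)\asymp e^{-L}$ as $L\to\infty$.
Let $\mathcal D_L$ be the set of $p$-tuples of pairwise disjoint crossings of
$R_L$. Corollary~\ref{commute} and Theorem~\ref{cross} give
\begin{equation}\label{DL}
\mu_L^{\otimes p}[\mathcal D_L]\asymp e^{-\xi L}.
\end{equation}

For $z=(z_1,\dots,z_p)\in\Sigma^p$, start independent Brownian motions at the
$z_i$ and stop them on the line $\{\Rea=L\}$. Let $q(z,L)$ be the probability
that they all reach this line before leaving $\Sigma$ and have pairwise
disjoint traces.

\begin{lemma}\label{transfer}
If the $z_i$ are distinct and $\Rea z_i\le-1$, then $q(z,L)\asymp e^{-\xi L}$
as $L\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main} (assuming Lemma~\ref{transfer})]
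By scaling, we may assume that $|B^i(0)|\le1/e$ for all $i$. Let $\tau^i_r$ be
the first time at which $|B^i|=r$. The logarithm maps $\HH$ onto $\Sigma$. By
conformal invariance and the lemma, the sets $B^i[0,\tau^i_r]$ are pairwise
disjoint subsets of $\HH$ with probability comparable to $r^{-\xi}$.

Fix $\delta\in(0,1/2)$. Outside an event whose probability decays faster than
every power of $t$, we have
$\tau^i_{t^{1/2-\delta}}\le t\le\tau^i_{t^{1/2+\delta}}$ for all $i$. Hence, for
large $t$, the probability in the theorem lies between
$c\,t^{-\xi(1/2+\delta)}$ and $C\,t^{-\xi(1/2-\delta)}$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{transfer}]
We use the classical last-exit decomposition. Start a Brownian motion at
$z_i$, stop it on $\{\Rea=L\}$, and cut it at its last visit to $\{\Rea=0\}$.
Let $T\subset\Sigma\cap\{\Rea<L\}$ be a domain containing $z_i$, with Green's
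function $G_T$. Then, for crossings $\omega$ of $R_L$,
\begin{equation}\label{last}
\PP[\hbox{first piece}\subset T,\ \hbox{second piece}\in d\omega]
=c_0\,G_T(z_i,\omega(0))\,\mu_L(d\omega),
\end{equation}
where $c_0$ is an absolute constant. (This is the compensation formula
\cite[Chapter XII]{RY} for the excursions of the real part away from $0$.)

\smallskip\noindent{\it Upper bound.}
Take $T=\Sigma\cap\{\Rea<L\}$. Then $G_T(z_i,\omega(0))$ is bounded by an
absolute constant. By (\ref{last}) and (\ref{DL}), $q(z,L)\le Ce^{-\xi L}$,
uniformly in $z$. After a translation, the same bound holds uniformly for
starting points on the line $\{\Rea=1\}$.

\smallskip\noindent{\it Most tuples are well separated.}
Let $\eps\in(0,1)$, and let $U_i$ be the open disk of radius $\eps$ about
$\omega_i(0)$. Call a tuple $(\omega_1,\dots,\omega_p)\in\mathcal D_L$
{\bf good} if every $U_i$ lies in $\Sigma$ and meets no $\omega_j$ with
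$j\ne i$. We claim that, for some fixed $\eps$ and all large $L$, the good
tuples carry at least half of the mass of $\mathcal D_L$.

Let $\nu$ be the excursion measure of the half-strip $\Sigma\cap\{\Rea>0\}$,
restricted to paths that start on the left side and reach $\{\Rea=1\}$. This
is a finite measure. By (E2), $\mu_L$ is obtained from $\nu$ by keeping the
paths that reach $\{\Rea=L\}$ and stopping them there.

Fix $i\ne j$. Stop $\omega_j$ at its first visit to $\{\Rea=1\}$ after it has
met $U_i$, and stop the other paths at their first visit to $\{\Rea=1\}$. Let
$\eta(\eps)$ be the $\nu^{\otimes p}$-mass of the event that these times are
all finite. Up to its last visit to $\{\Rea=1\}$, the path $\omega_j$ is a
compact set that meets the left side only at $\omega_j(0)$. Moreover,
$\omega_j(0)\ne\omega_i(0)$ almost everywhere. Hence $\eta(\eps)\to0$ as
$\eps\to0$.

For a tuple in $\mathcal D_L$ in which $\omega_j$ meets $U_i$, the stopping
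times are finite, and the remaining parts of the paths reach $\{\Rea=L\}$
without meeting each other. By (E3) and the upper bound, such tuples have mass
at most $C\eta(\eps)e^{-\xi L}$. Similarly, stopping every path at its first
visit to $\{\Rea=1\}$, the tuples with $U_i\not\subset\Sigma$ have mass at most
$C\,\nu^{\otimes p}[U_i\not\subset\Sigma]\,e^{-\xi L}$, and this prefactor also
tends to $0$ with $\eps$. The claim now follows from (\ref{DL}).

\smallskip\noindent{\it Lower bound.}
The starting points of good tuples lie in a compact set $X$ of $p$-tuples of
distinct points of the open left side of $R_L$, and $X$ does not depend on
$L$. Given $x\in X$, join each $z_i$ to $x_i$ by disjoint arcs in
$\Sigma\cap\{\Rea<0\}$. Thicken these arcs to disjoint domains
$T_i\subset\Sigma$ that contain $z_i$ and $x_i$, in such a way that
$T_i\cap\{\Rea\ge0\}$ is within distance $\eps/2$ of $x_i$. For all $x'$ in a
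neighborhood of $x$, the set $T_i\cap\{\Rea\ge0\}$ is in the disk of radius
$\eps$ about $x_i'$, and $G_{T_i}(z_i,x_i')$ is bounded below by a positive
constant.

Finitely many of these neighborhoods cover $X$. For each large $L$, one of
them therefore carries a fixed proportion of the mass of the good tuples.
Suppose that the second pieces of the Brownian motions form a good tuple that
starts in this neighborhood, and that their first pieces stay in the
corresponding domains $T_i$. Then the whole paths are pairwise disjoint. By
(\ref{last}) and (\ref{DL}), $q(z,L)\ge ce^{-\xi L}$.
\end{proof}

\section{Exponents for packets of paths}\label{s.packets}

We finish by recovering Theorem 4.1 of \cite{LSW1}. Only here do we need the
exponents $\tx(\lambda_1,\dots,\lambda_k)$, with $\lambda_i\ge0$, that Lawler
and Werner defined for packets of $\lambda_i$ paths. We use the following
facts from \cite{LW1,LW2}, which are recalled in \cite[Section 4.1]{LSW1}. The
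function $\tx$ is symmetric and satisfies the cascade relations
$$
\tx(\lambda_1,\dots,\lambda_k)
=\tx\bigl(\lambda_1,\dots,\lambda_j,\tx(\lambda_{j+1},\dots,\lambda_k)\bigr).
$$
If the quadrilaterals above and below a crossing of $R_L$ are conformally
equivalent to $R_{L^+}$ and $R_{L^-}$, then
\begin{equation}\label{char}
\int e^{-\alpha L^+-\lambda L^-}\,d\mu_L=e^{-(\tx(\alpha,1,\lambda)+o(1))L},
\end{equation}
and for $\alpha=0$ this exponent is $\tx(1,\lambda)$.

\begin{corollary}
If $k\ge2$, $\lambda_1,\dots,\lambda_{k-1}\in\{v_0,v_1,\dots\}$ and
$\lambda_k\ge0$, then
$$
\sqrt{1+24\,\tx(\lambda_1,\dots,\lambda_k)}-1
=\sum_{i=1}^k\bigl(\sqrt{1+24\lambda_i}-1\bigr).
$$
\end{corollary}

\begin{proof}
Let $\alpha=v_n$. By (\ref{third}) and Corollary~\ref{commute},
$$
\K_\alpha(s^\lambda)=\K_\lambda(s^\alpha)\asymp\K_\lambda\K^n\one
=\K^n(s^\lambda)\asymp s^{u^n(\lambda)} .
$$
By Lemma~\ref{local}, $s(\partial^+,\omega)^\alpha$ is the probability that an
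$\alpha$-cloud from the top misses $\omega$. Conditioning on this cloud, we
find that the integral in (\ref{char}) is comparable to
$$
\int s(\partial^+,\omega)^\alpha\,s(\omega,\partial^-)^\lambda\,\mu_L(d\omega)
=\K_\alpha\B(s^\lambda)\asymp s^{u^{n+2}(\lambda)},\qquad s=s(R_L).
$$
Thus $\tx(v_n,1,\lambda)=u^{n+2}(\lambda)$ and $\tx(1,\lambda)=u^2(\lambda)$. The
cascade relations give $u^2(\tx(v_n,\lambda))=u^{n+2}(\lambda)$, and so
$\tx(v_n,\lambda)=u^n(\lambda)$. By (\ref{shift}), this is the case $k=2$. The
general case follows by induction from the cascade relations.
\end{proof}

The formula is known to hold for all nonnegative parameters \cite{LSW3}.

\end{document}
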